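# Fully Dynamic Equitable $(\Delta+1)$-Coloring with Polylogarithmic Recourse

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hajnal–Szemerédi theorem states that every graph of maximum degree $\Delta$ has an *equitable* $(\Delta+1)$-coloring, that is, a proper coloring whose class sizes differ by at most one. Ordinary $(\Delta+1)$-colorings are easy to repair after an edge insertion, since one endpoint can always take a new color. Equitable colorings are not, because that move breaks the balance. The best known repair procedure, due to Kierstead, Kostochka, Mydlarz and Szemerédi, recolors $O(\Delta)$ vertices, and its time bound is $O(n\Delta)$ on an $n$-vertex graph.

We show that $O(\log^2 n)$ recolorings always suffice, for every $\Delta$. We turn this into a fully dynamic algorithm with $O(\log^2 n)$ worst-case recourse and $\widetilde O(n)$ worst-case update time, with high probability, against an adaptive adversary. It uses exactly $\Delta+1$ colors and keeps the classes exactly balanced.

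The main obstacle is that the augmenting sequences in earlier proofs can pass through almost all color classes. We prove that as long as a search for such a sequence reaches few new colors, the number of vertices it can move grows geometrically.

## 1 Introduction

Maintaining a $(\Delta+1)$ vertex coloring is one of the basic problems in dynamic graph algorithms. An $n$-vertex graph undergoes edge insertions and deletions, its degrees stay at most $\Delta$, and the coloring must be proper after every update. The two measures of cost are the *update time* and the *recourse*, which is the number of vertices that change color in an update.

Against an *oblivious* adversary, constant amortized update time is possible [BGK+22, HP22]. Against an *adaptive* adversary, who sees the coloring before choosing each update, Behnezhad, Rajaraman and Wasim [BRW25] obtained $\widetilde O(n^{8/9})$ update time. This was improved to $\widetilde O(n^{2/3})$ [FH25] and then to $\widetilde O(\sqrt n)$ [GH26, AY26].

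In scheduling applications the colors are machines, and they should be equally loaded. A proper coloring is *equitable* if its class sizes differ by at most one. Hajnal and Szemerédi [HS70], proving a conjecture of Erdős, showed that $\Delta+1$ colors still suffice. Their proof was simplified by Kierstead and Kostochka [KK08]. Kierstead, Kostochka, Mydlarz and Szemerédi [KKMS10] gave an $O(\Delta n^2)$-time algorithm, and a recent short proof of DeBiasio [DeB26] leads to the same running time.

Much less is known about *maintaining* such a coloring. The algorithm of [KKMS10] consists of $n$ repairs, each recoloring $O(\Delta)$ vertices (see [KKX25, Section 2.3]). Running one repair per update gives recourse $O(\Delta)$ and update time $O(n\Delta)$, and to our knowledge nothing better was known. In a dense graph these bounds allow recoloring a constant fraction of the vertices and reading every edge.

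Related work relaxes the problem. Rajaraman and Wasim [RW24] study online recoloring with slack in both the number of colors and the class sizes. Nir and Peleg [NP26] give distributed algorithms for near-equitable colorings. Bernshteyn and Conley [BC21] prove, for Borel graphs, that approximately equitable colorings are close to equitable ones, with a loss exponential in $\Delta$. This leaves the following question.

> *Can an exactly equitable $(\Delta+1)$-coloring be maintained by recoloring only a few vertices per update, and without reading the whole graph?*

**Our Contribution:** We answer both parts in the affirmative.

> **Theorem 1.** There is a fully dynamic algorithm that maintains an equitable $(\Delta+1)$-coloring against an adaptive adversary. Every update recolors $O(\log^2 n)$ vertices and takes $O(n\log^3 n)$ time with high probability. The same bounds hold for an update that replaces all the edges at one vertex.

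For vertex updates with $\Delta=\Theta(n)$, the time is optimal up to logarithmic factors, since such an update takes $\Omega(n)$ time to read. The algorithm assumes nothing about the current coloring beyond its being equitable. It therefore proves a local form of the Hajnal–Szemerédi theorem.

**Theorem 2.** *Let $G$ be an $n$-vertex graph of maximum degree less than $k$, and let $G'$ be obtained from $G$ by deleting some of the edges at one vertex. Every equitable $k$-coloring of $G'$ can be turned into an equitable $k$-coloring of $G$ by recoloring $O(\log^2 n)$ vertices.*

Taking complements gives a statement about dense graphs. In a dynamic graph of minimum degree at least $(1-1/r)n$, where $r$ divides $n$, a partition into $r$-cliques can be maintained by changing $O(\log^2 n)$ cliques per update, uniformly in $r$.

For small degrees we use a deterministic algorithm whose cost does not depend on $n$.

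**Theorem 3.** *There is a deterministic fully dynamic algorithm for equitable $(\Delta+1)$-coloring with $O(\Delta^2)$ recourse and $O(\Delta^6)$ update time, both in the worst case and also for vertex updates.*

We do not know whether constant recourse is possible, or $o(n)$ update time for all $\Delta$.

Our elementary moves, and the notions of accessible and terminal colors, come from [KK08, KKMS10]. Theorem 3 is essentially their argument equipped with dynamic lookup tables. Scanning small color classes and finding short recoloring sequences by random trials are techniques used for ordinary dynamic coloring in [BRW25]. The new ingredients are two growth lemmas (Lemmas 7 and 8), which bound the lengths of the recoloring sequences, and a way of combining them that never computes the full set of accessible colors.

## 2 Technical Overview

This section is informal. Let $k=\Delta+1$, and suppose that every class should have size $s=n/k$. After an update we uncolor one vertex $v$, which leaves a *hole* in its class $V_\alpha$. We have to bring $v$ and the hole together.

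### 2.1 Background on Accessible Colors

A vertex with no neighbor in $V_\alpha$ can move into that class, and the hole then passes to the vertex's old class. Let $A$ be a set of colors to which we know how to bring the hole, and let $B$ be the remaining colors. If $v$ can enter a class of $A$, we are done.

Earlier proofs take $A$ to be the set of all colors reachable by such moves, and then use induction on $B$. A path between two colors can have $\Theta(k)$ steps, and determining $A$ requires looking at all pairs of colors. We must avoid both costs.

### 2.2 Reaching Many Colors by Short Sequences

Consider a class $V_p$ and a set $R\subseteq V_p$ of vertices that we know how to move out. A vertex can enter $V_p$ if it has no neighbor there, or if its only neighbor there lies in $R$. So a vertex that *cannot* enter has a neighbor in $V_p\setminus R$ or two neighbors in $R$.

In other words, a vertex of $R$ blocks only half as much as an ordinary vertex. Counting edges then shows that roughly $|R||B|/2$ vertices can enter $V_p$. Either they occupy a constant fraction of the colors of $B$, or some class contains at least $1.2|R|$ of them. The second outcome can occur only $O(\log s)$ times in a row. Each step scans the edges of a single class, which takes $O(sk)=O(n)$ time.

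### 2.3 Getting Past Half of the Colors

The argument needs a first movable vertex in $B$. Once $A$ holds about half of the colors there may be none. We then move the uncolored vertex instead of the hole.

We look for a vertex $x$, in a class $V_c$ with $c\in A$, that is the only neighbor in $V_c$ of two nonadjacent vertices $z$ and $u$, where $z$ can be made the uncolored vertex. Replacing $x$ by $z$ allows $u$ to enter $V_c$, and the search of Section 2.2 restarts from $u$.

A second growth argument shows that a suitable $z$ lies within $O(\log n)$ moves of $v$. It tracks an independent set of candidates for $z$ that is larger than a color class. Unless a configuration as above is easy to find by sampling, either the surplus of this set doubles or the number of unexplored colors halves.

### 2.4 Putting Everything Together

The algorithm works in rounds. Each round finds one movable vertex in $B$ and uses it to shrink $B$ by a constant factor. A sampling step ensures that no vertex of $B$ can enter many classes of $A$, which is all that the first growth argument needs. One round requires extra care, because the two arguments meet at $|A|\approx|B|$ with no slack. There are $O(\log k)$ rounds, and each contributes $O(\log n)$ recolorings.

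## 3 Preliminaries

Let $k=\Delta+1$, where $\Delta$ is an upper bound on the degrees that is known in advance. We may assume $2\le k\le n$. We add a disjoint clique on fewer than $k$ dummy vertices so that $n=ks$ for an integer $s$. Each class contains at most one dummy vertex, so it suffices to keep all classes of size $s$. Conversely, every equitable coloring extends to the dummy clique with all classes of size $s$.

We write $V_c$ for the class of color $c$. For a set $S$ of colors, let $V(S)=\bigcup_{c\in S}V_c$, and let $d_S(y)$ be the number of neighbors of $y$ in $V(S)$. Let $y\notin V_c$.

- We say that $y$ is *free for* $c$ if it has no neighbor in $V_c$.
- If $y$ has exactly one neighbor $x\in V_c$, then $y$ is a *leaf* of $x$, and $x$ is a *root* of $y$.

A proper partial coloring is *almost equitable* if exactly one vertex is uncolored, one class has size $s-1$, and all other classes have size $s$. We always denote the uncolored vertex by $v$ and the color of the small class by $\alpha$. Since $v$ has fewer than $k$ neighbors, it is free for some color.

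If an update makes the coloring improper, we uncolor the updated vertex, or one endpoint of the inserted edge. Thus our task is to *repair* an almost equitable coloring, that is, to make it equitable.

**Data Structures.** The graph is initially empty, apart from the dummy clique. We store adjacency lists, the color classes, and a table with the number of neighbors of each vertex in each class. An update to the graph, or a recoloring, changes these in $O(k)$ time. We can test whether $y$ is free for $c$ in $O(1)$ time, and list all roots or all leaves of a vertex in $O(k)$ time.

*With high probability* (w.h.p.) means with probability at least $1-n^{-a}$, for any desired constant $a$. We use $C$ for a sufficiently large constant. Each repair uses fresh random bits and works for every input coloring, so adaptivity does not help the adversary.

### 3.1 Organization of the Paper

Section 4 defines the recoloring sequences and proves a counting lemma. Section 5 gives the main algorithm and proves Theorems 1 and 2. The case of small degrees, Theorem 3, is deferred to Section 6.

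## 4 Routes and Chains

Routes move the hole, and chains move the uncolored vertex.

**Definition (Route).** A *route* is a sequence $x_1,\dots,x_\ell$ of colored vertices, with $\ell\ge0$, satisfying two conditions. Here $c_i$ is the color of $x_i$ and $c_0=\alpha$.

1. The colors $c_0,\dots,c_\ell$ are distinct.
2. The vertex $x_1$ is free for $\alpha$, and for $i\ge2$ the vertex $x_i$ has no neighbor in $V_{c_{i-1}}\setminus\{x_{i-1}\}$.

The route *ends in* $c_\ell$ and *passes through* $c_0,\dots,c_{\ell-1}$. To *shift* it is to give each $x_i$ the color $c_{i-1}$.

A vertex $y$ *extends* the route if it has none of the colors $c_0,\dots,c_\ell$ and has no neighbor in $V_{c_\ell}$ other than possibly $x_\ell$. If a colored vertex $y$ extends a route $\rho$, then appending it gives a route, which we denote by $\rho+y$.

**Definition (Chain).** A *chain* to $z_j$ is a sequence $v=z_0,z_1,\dots,z_j$, with $j\ge 0$, in which $z_1,\dots,z_j$ have distinct colors and each $z_{i-1}$ is free for the color of $z_i$. It is *inside* a set $B$ of colors if $z_1,\dots,z_j\in V(B)$. To *shift* it is to give each $z_{i-1}$ the color of $z_i$ and to uncolor $z_j$.

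In either kind of shift, each class receives at most one vertex, and that vertex has no neighbor among those that stay. This gives the following.

**Observation 4.** *Shifting a route that ends in $c$ gives an almost equitable coloring with small class $V_c$. If $v$ extends the route, then giving $v$ the color $c$ completes the repair. Shifting a chain to $z$ gives an almost equitable coloring with the same class sizes, in which $z$ is uncolored.*

A *route system* is a set $A\ni\alpha$ of colors together with, for each $c\in A$, a route $\rho(c)$ that ends in $c$ and lies in $V(A)$. We write $B=[k]\setminus A$ and $b=|B|$. For $c\ne\alpha$, let $w_c$ be the last vertex of $\rho(c)$.

A color $c\in A\setminus\{\alpha\}$ is *terminal* if no route of the system passes through it. We denote the set of terminal colors by $T$. A *seed* is a vertex of $V(B)$ that extends a route of the system.

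**Lemma 5 (Counting).** *Let $A'$, $\{p\}$, $B'$ partition the colors, with $\alpha\notin B'$. Let $R\subseteq V_p$ contain every vertex of $V_p$ that is free for a color of $A'$. Suppose that each vertex of $R$ is free for at most $\psi$ colors of $A'$. Let $N$ be the set of vertices of $V(B')$ that are free for $p$ or are leaves of vertices of $R$. Then*
$$|N|\ \ge\ |R|\cdot\frac{|B'|-\psi}{2}+(s-|V_p|)\,|B'|.$$

*Proof.* A vertex $x\in V_p$ that is free for $j$ colors of $A'$ satisfies
$$d_{B'}(x)\le k-1-(|A'|-j)=|B'|+j.$$
Let each vertex of $V_p\setminus R$ send one unit to each of its neighbors in $V(B')$, and let each vertex of $R$ send half a unit. A vertex of $V(B')\setminus N$ has a neighbor in $V_p\setminus R$ or two neighbors in $R$, so it receives at least one unit. Hence
$$|B'|s-|N|\ \le\ (|V_p|-|R|)\,|B'|+|R|\cdot\frac{|B'|+\psi}{2},$$
which rearranges to the claim. ∎

## 5 A Fully Dynamic Equitable Coloring Algorithm

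Let $L=2+\log_{6/5}s$. We present three subroutines and then combine them for $k\ge200L$.

### 5.1 Absorbing Colors That Are Easy to Reach

The first subroutine takes a route system with $B\neq\emptyset$ and a parameter $j\in\{1,2\}$.

> **Algorithm 1: Absorb$(j)$**
> 1. Let $A_0=A$ and $b_0=|B|$.
> 2. Put each color of $A_0$ into a set $\Gamma$ independently, with probability $\min\{1,\,C\log n/b_0\}$.
> 3. For each $\beta\in B$ such that some $y\in V_\beta$ is free for at least $j$ colors of $\Gamma$, record $j$ of these colors as the *parents* of $\beta$. Add $\beta$ to $A$, with $\rho(\beta)=\rho(\gamma)+y$ for one parent $\gamma$.

**Lemma 6.** *Suppose that $j=1$, or that $j=2$ and $b_0\ge50$. W.h.p., Absorb takes $O(n\log n)$ time, and afterwards every vertex of $V(B)$ is free for at most $b_0/50$ colors of $A_0$. The number of terminal colors does not decrease.*

*Proof.* Consider a vertex, with a color outside $A_0$, that is free for more than $b_0/50$ colors of $A_0$. If the sampling probability is $1$, then at least $j$ of these colors are in $\Gamma$. Otherwise the expected number in $\Gamma$ exceeds $(C/50)\log n$, so at least two are in $\Gamma$ w.h.p. In both cases its color is added to $A$. A union bound over the vertices gives the claim.

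W.h.p. $|\Gamma|=O(k\log n/b_0)$, so the $b_0s|\Gamma|$ table lookups take $O(n\log n)$ time. Finally, each added color is terminal, and its route passes through at most one previously terminal color, namely the chosen parent. ∎

### 5.2 Expanding from a Seed

The subroutine Expand is called in two situations.

- In an *ordinary call* we are given a route system, a set $A_0\subseteq A$, and a seed. With $b_0=k-|A_0|$, we require that
$$\text{every vertex of }V(B)\text{ is free for at most }b_0/50+1\text{ colors of }A_0.\tag{$*$}$$
- In the *initial call* there is no route system yet. We take $A=A_0=\emptyset$ and $b_0=k$, so $(*)$ holds trivially.

The subroutine selects colors $p_0,p_1,\dots$, called *pivots*. It also *marks* vertices, and each marked vertex $x$ is given a route $\pi(x)$ whose last vertex is $x$.

> **Algorithm 2: Expand**
> 1. In an ordinary call, let $y$ be the seed, extending $\rho(\gamma)$, and let $p_0$ be its color. Mark $y$, and set $\rho(p_0)=\pi(y)=\rho(\gamma)+y$. In the initial call, let $p_0=\alpha$, with the empty route.
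> 2. For $i=0,1,2,\dots$, let $B_i=[k]\setminus(A\cup\{p_0,\dots,p_i\})$ and do the following.
>    - (a) Mark each unmarked $x\in V_{p_i}$ that is free for some $\gamma\in A$, with $\pi(x)=\rho(\gamma)+x$. Let $R_i$ be the set of marked vertices of $V_{p_i}$.
>    - (b) Mark each unmarked $y\in V(B_i)$ that is free for $p_i$, with $\pi(y)=\rho(p_i)+y$. Mark each unmarked $y\in V(B_i)$ that is a leaf of some $x\in R_i$, with $\pi(y)=\pi(x)+y$.
>    - (c) Let $K_i$ be the set of colors of $B_i$ that have a marked vertex. For each such color $c$ that has no route yet, set $\rho(c)=\pi(y)$ for one marked $y\in V_c$.
>    - (d) If $|B_i|-|K_i|\le0.6\,b_0$, add $P=\{p_0,\dots,p_i\}$ and $K=K_i$ to $A$, and stop. Otherwise let $p_{i+1}$ be a color of $K_i$ with the most marked vertices.

**Lemma 7.** *Expand selects at most $L$ pivots, takes $O(nL)$ time, and returns a route system with $|B|\le0.6\,b_0$. The maximum length of a route grows by at most $L+1$. Moreover:*

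1. *In an ordinary call, $|T|$ decreases by at most $L$, and $|T|-b$ does not decrease.*
2. *After the initial call, all routes pass only through pivots, and $|K|\ge0.4k-L$. There is also a color $c^*\in K$ such that each vertex of $V_{c^*}$ is free for at most one pivot.*

*Proof.* By induction on $i$, every route built up to step $i$ passes only through colors of $A\cup\{p_0,\dots,p_i\}$, and those used in (b) also end in this set. Hence appending a vertex of $V(B_i)$ repeats no color, and all the sequences are routes. Routes built up to step $i$ are longer than the old maximum by at most $i+2$.

*Number of pivots.* Suppose that the algorithm does not stop at step $i$. Let $h=|A\setminus A_0|+i+1$. Then $|B_i|=b_0-h$, and so
$$|K_i|<0.4\,b_0-h.$$

Apply Lemma 5 with $A'=A\cup\{p_0,\dots,p_{i-1}\}$, $p=p_i$, $B'=B_i$ and $R=R_i$. The set $R_i$ contains the vertices of $V_{p_i}$ that are free for a color of $A$, by (a). It contains those that are free for an earlier pivot, because they were marked by that pivot's step. Since $|A'\setminus A_0|=h-1$, condition $(*)$ lets us take $\psi=b_0/50+h$.

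All vertices of the resulting set $N$ are marked after (b), and
$$|N|\ge|R_i|\,(0.49\,b_0-h).$$
If $R_i\neq\emptyset$, it follows that $K_i\neq\emptyset$ and
$$|R_{i+1}|\ \ge\ \frac{|N|}{|K_i|}\ \ge\ |R_i|\cdot\frac{0.49\,b_0-h}{0.4\,b_0-h}\ \ge\ \frac65\,|R_i|.$$

In an ordinary call, $R_0$ contains the seed. In the initial call $R_0=\emptyset$, but $|V_\alpha|=s-1$, so Lemma 5 gives $|N|\ge k-1\geq 1$. In both cases $(6/5)^{i-1}\le|R_i|\le s$ at every step $i\ge1$. Therefore there are at most $L$ pivots.

Each step makes $O(n)$ table lookups and scans the edges of one class. Storing routes by predecessor pointers, it takes $O(n)$ time.

*Proof of 1.* Every new route consists of $\rho(\gamma)$, for a single old color $\gamma$, followed by vertices whose colors are not old. So it passes through at most one previously terminal color. There are $|P|+|K|$ new routes, and the colors of $K$ are terminal. Hence $|T|$ decreases by at most $|P|\le L$, while $b$ decreases by $|P|+|K|$.

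*Proof of 2.* Here $A$ starts empty, so routes pass only through pivots. The stopping rule says that $|P|+|K|\ge0.4k$.

Let $t$ be the last step. If $t=0$, take any $c^*\in K_0$, which is nonempty as shown above by Lemma 5. If $t\ge1$, then
$$(t+1)+|K_t|\ \ge\ 0.4k\ >\ t+|K_{t-1}|,$$
so $|K_t|\ge|K_{t-1}|$. As $p_t\in K_{t-1}\setminus K_t$, there is a color $c^*\in K_t\setminus K_{t-1}$. No vertex of $V_{c^*}$ was marked before step $t$, so none is free for any of $p_0,\dots,p_{t-1}$. ∎

### 5.3 Creating a Seed

Fix a route system and a set $T'\subseteq A\setminus\{\alpha\}$ with $|T'|\ge b\ge1$. Let
$$Z=V(T')\setminus\{w_c:c\in T'\},\qquad\text{so that }|Z|=|T'|(s-1).$$

A vertex of $V(B)\cup\{v\}$ is an *exit* if it is free for a color of $A$, or is a leaf of $w_c$ for some $c\in T'$. An exit extends a route of the system. Shifting a chain inside $B$ changes no class of $A$. So, by Observation 4, a chain inside $B$ to an exit lets us complete the repair.

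A *fork* is a triple $(z,x,u)$ with the following properties:

- $x\in Z$;
- $z$ and $u$ are distinct nonadjacent leaves of $x$ in $V(B)\cup\{v\}$;
- there is a chain inside $B$ to $z$.

The next subroutine maintains a set $Q\subseteq B$, together with a chain inside $Q$ to each vertex of $V(Q)$. It also maintains an independent set $I\subseteq V(Q)\cup\{v\}$.

> **Algorithm 3: Find-Fork$(T')$**
> 1. If $v$ is an exit, return it. Otherwise choose $\beta\in B$ for which $v$ is free, and set $Q=\{\beta\}$ and $I=V_\beta\cup\{v\}$.
> 2. If $I$ contains an exit, return it. If two vertices $z,u\in I$ have a common root $x\in Z$, return $(z,x,u)$.
> 3. Let $Y$ be the set of vertices of $V(Q)\setminus I$ with no neighbor in $I$. If $Y\neq\emptyset$, perform $\lceil Cs\log n\rceil$ independent *trials*, as follows.
>    - Choose $y\in Y$ uniformly at random. If it is an exit, return it.
>    - Otherwise choose a root $x\in Z$ of $y$ uniformly at random. If $x$ has a leaf $u\in V(B)\cup\{v\}$ that is distinct from and nonadjacent to $y$, return $(y,x,u)$.
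> 4. Let $J$ be the set of colors of $B\setminus Q$ for which some vertex of $I$ is free. Let $\beta\in J$ be a color for which the most vertices of $I$ are free. Set $Q\leftarrow Q\cup J$ and $I\leftarrow V_\beta\cup\{z\in I:z\text{ is free for }\beta\}$. Go to line 2.

In line 4, we obtain a chain to any vertex of $V(J)$ by appending it to the chain to a suitable vertex of $I$. The new set $I$ is again independent.

**Lemma 8.** *There is an exit with a chain inside $B$ to it, or a fork. W.h.p., Find-Fork returns one of these in $O(n\log^2n)$ time, with a chain of length $O(\log n)$.*

*Proof.* For a vertex $z\in V(B)\cup\{v\}$ that is not an exit, let $\sigma(z)$ be its number of roots in $Z$. Such a vertex has a neighbor in every class of $A$, and at least two neighbors in $|T'|-\sigma(z)$ of these classes. Thus $k-1\ge|A|+|T'|-\sigma(z)+d_B(z)$, which gives
$$\sigma(z)\ \ge\ |T'|-b+1+d_B(z)\ \ge\ d_B(z)+1.\tag{1}$$
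In particular, the root required by a trial exists.

Consider an iteration that does not return in line 2. Write $|I|=s+r$, where initially $r=1$. Let $g=|T'|-|Q|$, and note that $g\ge|B\setminus Q|$. For $z\in I$, let $f(z)$ be the number of colors of $B\setminus Q$ for which $z$ is free. Then $d_B(z)\ge d_Q(z)+b-|Q|-f(z)$, so (1) gives
$$\sigma(z)\ \ge\ g+1+d_Q(z)-f(z).\tag{2}$$
By the definition of $Y$,
$$|Y|\ \ge\ |Q|s-\sum_{z\in I}\bigl(d_Q(z)+1\bigr).\tag{3}$$

*Counting the failed trials.* Let $q$ be the probability that one trial returns, with $q=0$ if $Y=\emptyset$. Call a pair $(y,x)$ *failing* if a trial can choose it and then does not return. For $x\in Z$, let $\lambda(x)$ be the number of leaves of $x$ in $Y$. A failing pair $(y,x)$ has two properties.

- The vertex $x$ is not a root of any vertex of $I$, since that vertex could serve as $u$.
- All other leaves of $x$ in $Y$ are neighbors of $y$. Hence $\lambda(x)\le d_Q(y)+1\le\sigma(y)$, by (1).

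Each $x$ lies in at most $\lambda(x)$ failing pairs. Since line 2 did not return, exactly $\sum_{z\in I}\sigma(z)$ vertices of $Z$ are roots of vertices of $I$. Therefore
$$(1-q)|Y|=\sum_{(y,x)\text{ failing}}\frac1{\sigma(y)}\ \le\sum_{(y,x)\text{ failing}}\frac1{\lambda(x)}\ \le\ |T'|(s-1)-\sum_{z\in I}\sigma(z).\tag{4}$$

On the other hand, summing (2) over $I$ and adding (3) gives
$$\sum_{z\in I}\sigma(z)+|Y|\ \ge\ g(s+r)+|Q|s-\sum_{z\in I}f(z)\ =\ |T'|s+gr-\sum_{z\in I}f(z).$$
Together with (4), this yields
$$\sum_{z\in I}f(z)\ \ge\ gr+|T'|-q|Y|.\tag{5}$$

*Progress.* If $q\ge1/(2s)$, then some trial returns w.h.p. So assume that $q<1/(2s)$ in every iteration that reaches line 4. Then $q|Y|\le|Q|/2\le|T'|/2$, and (5) gives $\sum_{z\in I}f(z)>gr$.

It follows that $J\neq\emptyset$. Also $|J|\le|B\setminus Q|\le g$, so the new value $r'$ of $r$ satisfies
$$r\ \le\ \frac{gr}{|J|}\ <\ r'\ \le\ s+r.$$
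There are two cases.

- If $|J|\le g/2$, then $r'>2r$, which forces $r<s$. Since $r$ never decreases, this happens at most $1+\log_2s$ times.
- If $|J|>g/2$, then $|B\setminus Q|$ at least halves. This happens at most $1+\log_2b$ times.

Hence there are $O(\log n)$ iterations, and all chains have length $O(\log n)$. If neither of the desired objects existed, then $q=0$ in every iteration and the algorithm would never return. This contradicts the bound on the number of iterations and proves the first assertion.

*Running time.* An iteration increases $|I|$ by at most $s$, so $|I|=O(s\log n)$ throughout. Lines 2 and 4, and the computation of $Y$, take $O(|I|k+n)$ time. A trial scans the neighbors of $y$ and of $x$, in $O(k)$ time. So an iteration takes $O(n\log n)$ time. ∎

Given a fork $(z,x,u)$ with $x\in V_c$, the operation **Exchange** shifts the chain to $z$, uncolors $x$, and gives $z$ the color $c$.

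**Lemma 9.** *Suppose that $c$ is terminal. After Exchange, the coloring is almost equitable with the same small class, the route system is still valid, and $u$ is a seed. The only class of $A$ that changes is $V_c$, and the only vertex that can join $V(B)$ is the old uncolored vertex.*

*Proof.* The shift changes only classes of $B$. It leaves $z$ uncolored, and it leaves $u$ in $V(B)$, even if $u$ was the uncolored vertex. The only neighbor of $z$ in $V_c$ is $x$, so replacing $x$ by $z$ keeps the coloring proper and preserves all class sizes.

No route of the system passes through $c$, and the only route with a vertex in $V_c$ is $\rho(c)$. That vertex is $w_c\ne x$. Hence all routes remain valid. Finally, the only neighbor of $u$ in $V_c$ was $x$, and $u$ is not adjacent to $z$. So $u$ is now free for $c$, and it extends $\rho(c)$. ∎

### 5.4 The Final Algorithm

Assume that $k\ge200L$. In this subsection, $P$, $K$ and $c^*$ refer to the initial call of Expand.

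> **Algorithm 4: Repair**
>
> Make the initial call of Expand, and then repeat the following *round*. As soon as $B=\emptyset$, choose a color $c$ for which $v$ is free, shift $\rho(c)$, give $v$ the color $c$, and stop.
>
> 1. Let $A_0=A$ and $b_0=|B|$. The round is *critical* if $|T|<b_0$.
> 2. If the round is not critical, run Absorb$(1)$ and let $T'=T$. If it is critical, run Absorb$(2)$, let $S$ be the set of colors that it adds, and let $T'=K\cup S$.
> 3. If $|T'|\ge b$, run Find-Fork$(T')$.
>    - If it returns an exit, complete the repair and stop.
>    - If it returns a fork $(z,x,u)$ with $x\in V_c$, apply Exchange and take $u$ as the seed. In a critical round, first re-route each color of $S$ through a parent other than $c$.
> 4. If $|T'|<b$, obtain a seed from $c^*$, as described in the proof of Lemma 10.
> 5. Run Expand with $A_0$ and the seed.

**Lemma 10.** *Suppose that the high-probability events of Lemmas 6 and 8 occur. Then only the first round can be critical. Every round either completes the repair or ends with $|B|\le0.6\,b_0$.*

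*Proof.* We first check $(*)$, in a round of either kind. After Absorb, each vertex of $V(B)$ is free for at most $b_0/50$ colors of $A_0$. If Find-Fork returns a fork, then $v$ is not an exit, so it is free for no color of $A_0$. By Lemma 9, Exchange adds at most $v$ to $V(B)$ and changes only one class of $A$. Hence $(*)$ holds in line 5, and Lemma 7 gives $|B|\le 0.6\,b_0$. It remains to show that a seed is always found, and that criticality does not recur.

*A round that is not critical.* By Lemma 6, we still have $|T|\ge b$ after Absorb, so line 3 applies. Every color of $T'$ is terminal, so Lemma 9 provides a seed. Exchange changes no route, and Expand does not decrease $|T|-b$. Thus the next round is not critical either.

*A critical first round.* The colors of $K$ are terminal at the start of the round. So
$$b_0>|K|\ge0.4k-L\ge50,$$
and Lemma 6 applies with $j=2$. After Absorb, $A$ is the disjoint union of $P$ and $T'$.

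The routes of the colors of $P\cup K$ pass only through pivots, and each color of $S$ has two parents in $P\cup K$. Hence we can make any one color $c\in T'$ terminal, by routing each color of $S$ through a parent other than $c$. This re-routing changes no last vertex $w_\beta$.

If $|T'|\ge b$, then the fork remains a fork after the re-routing in line 3, and Lemma 9 provides a seed.

Now suppose that $|T'|<b$. Re-route so that $c^*$ is terminal. By Lemma 7, a vertex of $V_{c^*}$ is free for at most one pivot. It is therefore free for at most $1+(|T'|-1)<b$ colors of $A\setminus\{c^*\}$.

Let $R$ consist of $w_{c^*}$ and all vertices of $V_{c^*}$ that are free for a color of $A\setminus\{c^*\}$. Apply Lemma 5 with $A'=A\setminus\{c^*\}$, $p=c^*$, $B'=B$ and $\psi=|T'|$. It gives a vertex $y\in V(B)$ that is free for $c^*$ or is a leaf of some $x\in R$. We can find $y$ in $O(n)$ time.

- If $y$ is free for $c^*$, or if $x=w_{c^*}$, then $y$ extends $\rho(c^*)$ and is a seed.
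- Otherwise $x$ is free for some $\gamma\in A\setminus\{c^*\}$. Since $c^*$ is terminal, $\rho(\gamma)+x$ is a route. We make it the new $\rho(c^*)$, after which $y$ is a seed.

Finally we count terminal colors. The colors of $S$ are terminal after the re-routing, and each of their routes passes through at most one color of $K$. So $|T|\ge|K|$ at that point. Replacing $\rho(c^*)$ loses at most one terminal color, and Expand loses at most $L$. Since $k\ge200L$ and $b_0\le0.6k$, the round ends with
$$|T|\ \ge\ 0.4k-2L-1\ \ge\ 0.36k\ \ge\ 0.6\,b_0\ \ge\ |B|.$$
So the second round is not critical. ∎

We now prove our main results.

*Proof of Theorems 1 and 2.* If $k<200L$, then $k=O(\log n)$ and we use Theorem 3. Its recourse is $O(\log^2n)$, and its update time is $O(\log^6n)=O(n)$.

Otherwise we run Repair after each update that makes the coloring improper. By Lemma 10, w.h.p. it finishes after $O(\log k)$ rounds. Each round shifts at most one chain, of length $O(\log n)$, and increases the maximum length of a route by at most $L+3$. A route is shifted only once, at the very end. So Repair makes $O(\log k\cdot\log n)$ recolorings in total.

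By Lemmas 6, 7 and 8, a round takes $O(n\log^2n)$ time. This includes the $O(k)$ time per recoloring spent on the data structures. The total time is $O(n\log^3n)$.

If a run gets stuck or exceeds these bounds, which happens with polynomially small probability, we undo its changes and start again. The output is therefore always equitable, and the recourse bound always holds. This proves Theorem 1.

For Theorem 2, the case $k=1$ is trivial, and so is the case $k>n$, where all vertices have distinct colors. Otherwise, uncolor the vertex whose edges were deleted. This gives an almost equitable coloring of $G$, extended by the dummy clique, and the algorithm above repairs it with $O(\log^2n)$ recolorings. ∎

## 6 A Deterministic Algorithm for Small Degrees

This section proves Theorem 3. The case analysis is that of [KK08, KKMS10], phrased in terms of Lemmas 5 and 8. We do not optimize the exponents.

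### 6.1 The Algorithm

We maintain a set of *active* colors, which contains $\alpha$ and initially consists of all colors. The invariant is that the subgraph induced by $v$ and the active classes has maximum degree less than the number of active colors. All notions below refer to this subgraph, so our lemmas apply to it.

Let $H$ be the digraph on the active colors with an arc $\beta\to\gamma$ whenever some vertex of $V_\beta$ is free for $\gamma$. Let $A$ be the set of colors with a directed path to $\alpha$. Choosing a witnessing vertex for each arc turns such a path into a route, so shortest paths give a route system on $A$.

If $v$ is free for a color of $A$, we complete the repair. Otherwise $B\neq\emptyset$, and every vertex of $V(B)\cup\{v\}$ has a neighbor in every class of $A$. Moreover $A\ne\{\alpha\}$, by Lemma 5 with $p=\alpha$ and $A'=R=\emptyset$.

Let $T'$ be the set of colors $c\in A\setminus\{\alpha\}$ such that every other color of $A$ has a path to $\alpha$ that avoids $c$. An iteration distinguishes two cases.

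**Case 1: some $y\in V(B)\cup\{v\}$ is a leaf of a vertex $x\in V(T')$ that is free for a color $\gamma\in A$.** Take a route ending in $\gamma$ that avoids the color of $x$, and append $x$. Then $y$ extends this route.

If $y=v$, we complete the repair. Otherwise we append $y$, shift the route, and deactivate the colors of $A$. The hole is now in a class of $B$. Each remaining vertex had a neighbor in every class of $A$, and all these neighbors are now inactive. So the invariant is preserved.

**Case 2: there is no such $y$.** We find a fork using the next lemma, and apply Exchange.

**Lemma 11.** *In Case 2 we have $|T'|\ge b$, and a fork exists. Applying Exchange to any fork enlarges $A$.*

*Proof.* Order $A$ by nondecreasing distance to $\alpha$, and let $\mu$ be the last color that is not in $T'$. It exists because $\alpha\notin T'$. Some color $c\in A\setminus\{\mu\}$ has all its paths to $\alpha$ containing $\mu$. This follows from the definition of $T'$ if $\mu\neq\alpha$, and from $A\neq\{\alpha\}$ otherwise.

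A shortest path from a color before $\mu$ contains only colors before $\mu$. Hence $c$ comes after $\mu$, and $c$ has no arc to a color before $\mu$. All colors after $\mu$ are in $T'$. So $c\in T'$, and each vertex of $V_c$ is free for at most $|T'|$ colors of $A$.

Let $R$ be the set of vertices of $V_c$ that are free for a color of $A$. It is nonempty. If $|T'|<b$, then Lemma 5 gives a vertex of $V(B)$ that is free for $c$ or is a leaf of a vertex of $R$. The first option contradicts the definition of $A$, and the second is Case 1. Therefore $|T'|\ge b$.

Each vertex $w_{c'}$ with $c'\in T'$ is free for a color of $A$. As Case 1 fails, there are no exits, and Lemma 8 gives a fork.

Now let $(z,x,u)$ be any fork, with $x\in V_{c'}$. As Case 1 fails, $x$ is free for no color of $A$. So $c'$ keeps its arcs into $A$ after Exchange. The other colors of $A$ keep their paths that avoid $c'$, because their classes are unchanged. Finally, $u$ becomes free for $c'$, so its color joins $A$. ∎

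In both cases the number of active colors outside $A$ decreases. In Case 1 this is because the new set $A$ contains the new color of the hole. There are thus at most $k$ iterations, each with $O(k)$ recolorings.

### 6.2 Data Structures and Running Time

*Proof of Theorem 3.* The recourse is $O(k^2)$, as just shown. For the update time, regard "uncolored" as an additional color, and maintain three kinds of lists:

1. for each $(\beta,\gamma)$, the vertices of color $\beta$ that are free for $\gamma$;
2. for each $(\beta,c,\gamma)$, the pairs $(y,x)$ in which $y$ has color $\beta$ and is a leaf of $x\in V_c$, and $x$ is free for $\gamma$;
3. for each $(\beta,c,\beta')$, the triples $(z,x,u)$ in which $z$ and $u$ are distinct nonadjacent leaves of $x\in V_c$, of colors $\beta$ and $\beta'$.

Each iteration can be carried out from these lists in $O(k^3)$ time, apart from its recolorings. The first kind determines $H$, from which we compute $A$, $T'$, and all the paths that we need. It also determines the colors whose vertices can be reached by chains inside $B$. The second kind detects Case 1. In Case 2, a fork is any entry of the third kind with $c\in T'$, with $\beta$ reachable by a chain or uncolored, and with $\beta'\in B$ or uncolored. Here $x\in Z$ holds automatically, because there are no exits.

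Each vertex belongs to $O(k^2)$ potential entries, and it stores pointers to its current ones. The status of an entry depends only on the edges at its vertices, and on the colors of these vertices and their neighbors. It can be recomputed in $O(k)$ time.

A recoloring or a vertex update therefore affects $O(k^3)$ entries and costs $O(k^4)$ time. An edge update costs no more. The total time per update is $O(k^6)=O(\Delta^6)$. ∎
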